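\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ti}[1]{\|#1\|_{2\to\infty}}
\newcommand{\eps}{\epsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{Optimal eigenvector expansions without an eigengap\\ for random graphs with infinite rank kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tang and Cape proved a row-wise linear expansion for the spectral embedding of a latent position graph with an infinite rank kernel, assuming that the eigengap at the embedding dimension exceeds the norm of the noise. We remove this assumption, for both positive semidefinite and indefinite kernels. For positive semidefinite kernels we determine the worst-case size of the residual up to a constant factor, in a range that includes all embedding dimensions of at least logarithmic order. The worst case is caused by a bias. We construct a data-driven embedding that removes this bias, has the same linear term, and is minimax optimal in the two-to-infinity norm up to one logarithmic factor. We also show that the usual embedding is uniformly consistent essentially up to the dimension used in singular value thresholding, contrary to a conjecture of Tang and Cape.
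\end{abstract}

\section{Introduction}
Spectral embedding represents each vertex of a graph by a row of the scaled leading eigenvectors of the adjacency matrix $A$. Inference about individual vertices requires a description of the error in each row. When the edge probability matrix $P$ has low rank, the signal eigenvalues are far from the rest of the spectrum and such descriptions are well developed. When $P$ comes from an infinite rank kernel, the embedding has to cut through the spectrum of $P$, and the gap at the cut may be tiny.

Consider a graph on $n$ vertices with edge probabilities at most $\rho$, and put $d=n\rho$ and $E=A-P$. Let $(U,\Lambda)$ and $(\hat U,\hat\Lambda)$ hold the $r$ leading eigenpairs of $P$ and $A$. Let $\lambda$ be the $r$-th eigenvalue of $P$ and $\delta$ the gap below it. The main theorem of Tang and Cape \cite[Theorem~1]{TC} states that if $P$ is positive semidefinite and $\delta$ exceeds a constant multiple of $\sqrt d+\log n$, then with high probability there is an orthogonal $W$ with
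\begin{gather}
\hat U\hat\Lambda^{1/2}W-U\Lambda^{1/2}=EU\Lambda^{-1/2}+Q,\label{eq:exp}\\
\ti Q\lesssim\sqrt\rho\,\Bigl(\frac d{\delta^2}+\sqrt{\frac{\log n}\lambda}\;\frac{\sqrt{rd}+\log n}\delta\Bigr).\label{eq:TC}
\end{gather}
This paper strengthens that theorem in the following ways.
\begin{enumerate}
\item No eigengap is needed. It suffices that $\lambda$ itself exceeds a constant multiple of $\sqrt d+\log n$ (Theorem~\ref{thm:psd}), and the kernel may be indefinite (Theorem~\ref{thm:general}).
\item If $\lambda\le d/\log n$, which is automatic when $r\ge\log n$, the worst-case order of $\ti Q$ for positive semidefinite kernels is exactly $\sqrt\rho\min\{1,d/(\lambda\delta)\}$ (Theorems~\ref{thm:psd} and~\ref{thm:lower}).
\item A corrected embedding, computed from $A$ and $r$ alone, has the same linear term and lowers the critical gap from $d/\lambda$ to $\sqrt{\rho d/\lambda}\,\log n$. Up to the logarithm, no estimator does better (Theorems~\ref{thm:corr} and~\ref{thm:minimax}).
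\item For kernel eigenvalues of order $r^{-\alpha}$ with gaps of order $r^{-\beta}$, the condition $r^{2\beta}=o(d)$ for uniform consistency was conjectured in \cite{TC} to be hard to weaken. It can be replaced by $r^{2\alpha}\log n=o(d)$, whatever the gaps (Corollary~\ref{cor:cons}).
\end{enumerate}
For example, take $\rho=1$ and $\lambda=n^{2/3}$. The bound \eqref{eq:TC} gives uniform consistency when $\delta\gg n^{1/2}$. The true worst-case threshold for the usual embedding is $n^{1/3}$. The corrected embedding needs only $\delta\gg n^{1/6}\log n$, and every estimator needs $\delta\gg n^{1/6}$.

\subsection{Notations}
We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\ti\cdot$ for the largest Euclidean norm of a row. Thus $\ti{YY'}\le\ti Y\|Y'\|$. The standard basis vectors are $e_i$. Eigenvalues are listed in decreasing algebraic order, and functions of symmetric matrices are defined spectrally. The matrix $Y^\circ$ is $Y$ with its diagonal set to zero.

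Fix $\nu>0$. Unless stated otherwise, the constants $c,C$ and those hidden in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $\nu$. A bound holds \emph{with high probability} if its failure probability can be made smaller than any prescribed power of $1/n$ by adjusting its constant.

\section{Setup}
\begin{definition}[Latent position graph]
Let $X_1,\dots,X_n$ be independent draws from a distribution $F$ on a compact subset $\mathcal X$ of a Euclidean space. Given a symmetric kernel $\kappa:\mathcal X^2\to[0,1]$ and $\rho=\rho_n\in(0,1]$, put $P_{ij}=\rho\kappa(X_i,X_j)$. The adjacency matrix $A$ is symmetric, and given $P$ its entries $A_{ij}$, $i\le j$, are independent Bernoulli$(P_{ij})$ variables.
\end{definition}

Except in Corollary~\ref{cor:cons}, we condition on the latent positions. Thus $P$ is an arbitrary symmetric matrix with entries in $[0,\rho]$. Let $(\lambda_k,u_k)$ and $(\hat\lambda_k,\hat u_k)$ be the eigenpairs of $P$ and $A$, with ties broken arbitrarily. For a given $r$, define
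\[
Z=U\Lambda^{1/2},\qquad \hat Z=\hat U\hat\Lambda^{1/2},\qquad \lambda=\lambda_r,\qquad \delta=\lambda_r-\max\{\lambda_{r+1},0\},\qquad \sigma=\sqrt d+\log n.
\]
Our one standing assumption is
\begin{equation}\label{eq:A}
\lambda\ge C_0\sigma,
\end{equation}
where $C_0=C_0(\nu)$ is sufficiently large. It is chosen last, and no hidden constant depends on it. Since $\lambda\le d$, it forces $d\ge C_0\log n$.

The part of the spectrum that matters at level $\lambda$ is described by
\[
M=\max\{|P|,\lambda\},\quad B=PM^{-1},\quad \ell=\ti B,\quad \tau=\sigma\ell+\sqrt{\rho\log n},\quad \eta=\frac d\lambda+\sqrt{\rho\log n}.
\]
Clearly $P=BM$, $BU=U$, $\|B\|=1$ and $\|Mx\|\le\|Px\|+\lambda\|x\|$. From $B^2\preceq P^2/\lambda^2$ and $\ti P\le\sqrt{d\rho}$ we get
\begin{equation}\label{eq:basic}
\|B\|_F\le d/\lambda,\qquad n^{-1/2}\le\ell\le\sqrt{d\rho}/\lambda,\qquad \tau\le2\sqrt d,\qquad \ell\eta\le\sigma\tau/\lambda.
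\end{equation}
If $P\succeq0$, then also $\lambda B^2\preceq P$, and hence
\begin{equation}\label{eq:basicpsd}
r\le\|B\|_F^2\le d/\lambda,\qquad \ell\le\sqrt{\rho/\lambda},\qquad \tau\lesssim\sqrt{\rho(d/\lambda+\log n)}.
\end{equation}

\section{Main results}
We start with positive semidefinite kernels. The value $\delta=0$ is allowed, and the minima below then equal one.

\begin{theorem}[Expansion without an eigengap for positive semidefinite kernels]\label{thm:psd}
Suppose that $P\succeq0$ and \eqref{eq:A} holds. With probability at least $1-n^{-\nu}$, there is an orthogonal $W$ for which the terms of \eqref{eq:exp} satisfy $\ti{EU\Lambda^{-1/2}}\lesssim\sqrt{\rho(r+\log n)/\lambda}$ and
\begin{equation}\label{eq:psd}
\ti Q\lesssim\sqrt\rho\,\Bigl(\min\Bigl\{1,\frac\eta\delta\Bigr\}+\frac{\sigma\sqrt{\log n}}{\lambda^{3/2}}\Bigr).
\end{equation}
If $\lambda\le d/\log n$, and in particular if $r\ge\log n$, this becomes
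\begin{equation}\label{eq:clean}
\ti Q\lesssim\sqrt\rho\,\min\Bigl\{1,\frac d{\lambda\delta}\Bigr\}.
\end{equation}
\end{theorem}

Because $\delta\le\lambda\le d$, the bound \eqref{eq:psd} is never of larger order than \eqref{eq:TC}. The bound \eqref{eq:clean} improves the first term of \eqref{eq:TC} by the factor $\delta/\lambda$ and drops the second. It cannot be improved further.

\begin{theorem}[Optimality of the residual bound]\label{thm:lower}
Let $n$ be large and $\rho\in(0,1]$. Suppose that $C_0\sigma\le\lambda\le d/\log n$, $0\le\delta\le\lambda$ and $2\le r\le d/(50\lambda)$. There is a matrix $P\succeq0$ with entries in $[0,\rho]$, $\lambda_r=\lambda$ and $\lambda_{r+1}=\lambda-\delta$ such that, with probability $1-O(1/\log n)$, for every orthogonal $W$,
\[
\min\bigl\{\ti Q,\ \ti{\hat ZW-Z}\bigr\}\gtrsim\sqrt\rho\,\min\Bigl\{1,\frac d{\lambda\delta}\Bigr\}.
\]
\end{theorem}

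\begin{remark}[Range of optimality]
By \eqref{eq:basicpsd}, the upper limit on $r$ in Theorem~\ref{thm:lower} is the largest possible up to a constant. We do not claim that the logarithmic terms in \eqref{eq:psd} are sharp when $\lambda>d/\log n$. Unlike \cite{TC}, we have not made the constants explicit.
\end{remark}

\subsection{Extension to indefinite kernels}
Theorem~\ref{thm:psd} is a special case of a bound that holds for every kernel, in which a small gap is paid for only through the eigenvectors near the cut. Define
\begin{gather*}
I(t)=\{k:\lambda_k\ge\lambda/5,\ |\lambda_k-\lambda|\le t\},\qquad \omega(t)=\max_i\Bigl(\sum_{k\in I(t)}u_k(i)^2\Bigr)^{1/2}\le5\ell,\\
\mathcal R(\eps)=\frac\eps{\eps+\delta}\Bigl(\sqrt\lambda\sum_{j\ge0}2^{-j}\omega\bigl(2^j(\eps+\delta)\bigr)+\sqrt{\frac{\rho\log n}\lambda}\Bigr).
\end{gather*}

\begin{theorem}[Expansion without an eigengap for general kernels]\label{thm:general}
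Suppose that \eqref{eq:A} holds. With probability at least $1-n^{-\nu}$, there is an orthogonal $W$ for which the terms of \eqref{eq:exp} satisfy
\[
\ti{EU\Lambda^{-1/2}}\lesssim\frac\tau{\sqrt\lambda},\qquad \ti Q\lesssim\mathcal R(\eta)+\frac{\sigma\tau}{\lambda^{3/2}}.
\]
\end{theorem}

\begin{remark}[Negative eigenvalues]
The proof applies verbatim to $(-A,-P)$. Joining the two expansions covers the embedding built from the $r_+$ largest and $r_-$ smallest eigenvalues, with linear term $EU|\Lambda|^{-1/2}\mathrm{sgn}(\Lambda)$. Under the gap assumption of \cite[Theorem~2]{TC}, Weyl's inequality shows that the embedding studied there is of this form. By \eqref{eq:basic}, $\mathcal R(\eta)\lesssim\sqrt{d\rho/\lambda}\min\{1,\eta/\delta\}$, which takes the place of the term $\sqrt{d\rho/\lambda}\,d/\delta^2$ in that theorem. Its further hypothesis $\lambda\gtrsim\sqrt{d(r+\log n)}$ is relaxed to \eqref{eq:A}.
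\end{remark}

\subsection{Estimation of $U\Lambda^{1/2}$ by a corrected embedding}
The lower bound in Theorem~\ref{thm:lower} comes from the diagonal matrix $D=\E[E^2]$. Near the cut, $A$ behaves like $P+D/\lambda$, whose eigenvectors differ from those of $P$. Only the eigenvalues near the cut are sensitive to this, so it is enough to cancel the bias at one point of the spectrum. A diagonal correction does so to all orders.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1/4]$ and $1$ on $[1/2,\infty)$. Put $\varphi(x)=|x|^{1/2}\chi(x/\hat\lambda_r)$, so that $\hat Z=\varphi(A)\hat U$.

\begin{definition}[Corrected embedding]
Let $\hat\Pi$ project onto the eigenvectors of $A$ with $|\hat\lambda_k|\ge\hat\lambda_r$. Define the diagonal matrix $\hat D$ and the family $A(z)$ by
\[
\hat D_{ii}=\sum_{j\ne i}A_{ij}-\|e_i^\top A\hat\Pi\|^2,\qquad A(z)=\frac{z^2}{z^2-1}\Bigl(A^\circ-\frac{\hat D}z\Bigr).
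\]
Choose $\check z\in[\hat\lambda_r/2,2\hat\lambda_r]$ such that the $r$-th eigenvalue of $A(\check z)$ equals $\check z$. Let $\check U$ hold the $r$ leading eigenvectors of $A(\check z)$, and set $\check Z=\varphi(A)\check U$. If $\hat\lambda_r\le2$ or there is no such $\check z$, set $\check Z=0$.
\end{definition}

\begin{theorem}[Expansion for the corrected embedding]\label{thm:corr}
Suppose that \eqref{eq:A} holds. With probability at least $1-n^{-\nu}$, the point $\check z$ exists and there is an orthogonal $W$ such that
\[
\check ZW-Z=EU\Lambda^{-1/2}+\check Q,\qquad \ti{\check Q}\lesssim\mathcal R(\tau\log n)+\frac{\sigma\tau\log n}{\lambda^{3/2}}.
\]
In particular, if $P\succeq0$ and $\lambda\le d/\log n$, then
\begin{equation}\label{eq:corr}
\ti{\check Q}\lesssim\sqrt\rho\,\Bigl(\min\Bigl\{1,\frac{\sqrt{\rho d/\lambda}\,\log n}\delta\Bigr\}+\frac{d\log n}{\lambda^2}\Bigr).
\end{equation}
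\end{theorem}

\begin{theorem}[Minimax rate]\label{thm:minimax}
Let $n$ be large, $C_0\sigma\le\lambda\le d/\log n$ and $0<\delta\le\lambda$. Let $\mathcal P_r$ be the class of $P\succeq0$ with entries in $[0,\rho]$, $\lambda_r=\lambda$ and $\lambda_{r+1}\le\lambda-\delta$. Put
\[
\psi=\sqrt\rho\,\Bigl(\frac{\sqrt d}\lambda+\min\Bigl\{1,\frac{\sqrt{\rho d/\lambda}}\delta\Bigr\}\Bigr).
\]
For every $r$ and $P\in\mathcal P_r$, we have $\min_W\ti{\check ZW-Z}\lesssim\psi\log n$ with probability at least $1-n^{-\nu}$. For $r=\lfloor d/(50\lambda)\rfloor$ and every estimator $\tilde Z$, there is $P\in\mathcal P_r$ under which $\min_W\ti{\tilde ZW-Z}\gtrsim\psi$ with probability at least $1/2$.
\end{theorem}

We do not know whether the factor $\log n$ can be removed.

\subsection{Related works}
The leave-one-out bounds of \cite{AFWZ,Lei,TC} require a gap at least of the order of $\|E\|$. For low rank signals, entrywise bounds under smaller gaps appear in \cite{BV,Wang}, and higher order expansions with bias corrections appear in \cite{XZ,FFLYY}.

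The closest work is that of Liu, Wang and Wang \cite{LWW}. They identified the bias of order $d/(\lambda\delta)$ caused by unequal row variances, proved two-to-infinity bounds for truncated embeddings, and proposed an oracle debiasing procedure. For a graph whose $P$ has rank $R$, their main theorem assumes $\delta\gtrsim\sqrt r\,(R\log n+\mathrm{osc}(D)/\lambda)$, where $\mathrm{osc}(D)$ is the range of the $D_{ii}$. This cannot hold when $R=n$. Their bounds adapt to the variance profile, which ours do not. Our bounds do not involve $R$, lose no factor $\sqrt r$, and isolate the linear term, and our correction uses only the data. Tran and Vu \cite{TV} allow arbitrary rank and gaps smaller than $\|E\|$. Their bounds are in the spectral norm, and their gap condition grows with the number of eigenvalues near or above $\lambda$.

The matrix $(z-z^{-1})(zI-A(z))=(z^2-1)I-zA^\circ+\hat D$ is the Bethe Hessian of Saade, Krzakala and Zdeborov\'a \cite{SKZ}, with degrees replaced by estimated row variances. Tuning its parameter so that a chosen eigenvalue vanishes was proposed in \cite{DCT}, and \cite{SZ,DM} analyze it for blockmodels. Our proof uses the weighted Ihara--Bass matrix of \cite{WF,SM}. We also use Neumann series as in \cite{EBW,CTP,TC}, the leave-one-out method of \cite{AFWZ}, and local packings of subspaces as in \cite{CMW}.

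\section{Implications for inference}
\subsection{Uniform consistency}
Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of the integral operator of $\kappa$ on $L^2(F)$.

\begin{corollary}[Uniform consistency for arbitrary gaps]\label{cor:cons}
Fix $F$ and a continuous positive semidefinite $\kappa$. Suppose that $r\to\infty$ and $d\mu_r^2\ge C\log n$ for a sufficiently large $C$. Then $\min_W\ti{\hat ZW-Z}=o(\sqrt\rho)$ with probability $1-O(n^{-\nu})$.
\end{corollary}

When $\mu_r\asymp r^{-\alpha}$ and $\mu_r-\mu_{r+1}\asymp r^{-\beta}$ with $\beta>\alpha$, the remark on polynomial decay in \cite[Section~3]{TC} reaches this conclusion for $r^{2\beta}=o(d)$, up to logarithms. It contrasts this with the range $r^{2\alpha}=O(d)$ of singular value thresholding and conjectures that the former is hard to improve. Corollary~\ref{cor:cons} attains the thresholding range up to a logarithm.

\subsection{Eigenvalues with polynomial decay}
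We next ask when the linear term dominates the residual.

\begin{corollary}[Threshold for the linear expansion]\label{cor:poly}
Fix $\alpha>1$. Suppose that $P\succeq0$, that $\lambda_k\asymp dk^{-\alpha}$ for $k<n$, that $\lambda_k-\lambda_{k+1}\asymp dk^{-\alpha-1}$ for $k\le n/2$, and that $\max_{i,k}|u_k(i)|\lesssim n^{-1/2}$. Let $r\ge\log^2n$ satisfy \eqref{eq:A}, and let $b=\sqrt{\rho r/\lambda}$ be the bound on the linear term. The following hold with probability $1-o(1)$, with constants that may depend on those in the hypotheses.
\begin{enumerate}
\item For some $W$, $\ti Q\lesssim b\min\{1,(r^{2\alpha+1}/d)^{1/2}\}$. In particular $\ti{\hat ZW-Z}\lesssim b$.
\item If $n$ is a power of two, there is such a $P$ for which $\min_W\ti Q\gtrsim b\,(r^{2\alpha+1}/d)^{1/2}$ whenever $r$ is even and $r^{2\alpha+1}\le cd$.
\item If $r^{2\alpha}\log^2n=o(d)$, then $\ti{\check Q}=o(b)$.
\end{enumerate}
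\end{corollary}

On this class, the residual of the usual embedding is therefore guaranteed to be $o(b)$ when $r^{2\alpha+1}=o(d)$, and this threshold is sharp. The bound \eqref{eq:TC} requires $r^{3\alpha+3}=o(d)$. The corrected embedding has a negligible residual until $\lambda$ is within a logarithm of the noise level $\sqrt d$.

\appendix
\section{Proofs of stated results}
Let $\Pi_0$ project onto the eigenvectors of $P$ with $|\lambda_k|<\lambda/8$, and let $\Pi_1=I-\Pi_0$. Then $\Pi_0P=\lambda\Pi_0B$, while $\Pi_1$ is the product of $B$ and a commuting matrix of norm at most $8$. By Lemmas~\ref{lem:conc} and~\ref{lem:loo}, with high probability,
\begin{equation}\label{eq:event}
\|E\|\lesssim\sqrt d,\quad \|BEB\|\lesssim\eta,\quad \ti{\Pi_0BEB}\lesssim\ell\eta,\quad \ti{E^kB}\lesssim(C_1\sigma)^{k-1}\tau\ \ (k\ge1).
\end{equation}
We work on this event, on which $|\hat\lambda_r-\lambda|\le\lambda/5$. We often use the \emph{Sylvester bound} \cite[Section~VII.2]{Bhatia}: if the spectra of symmetric matrices $S,T$ lie on opposite sides of an interval of length $g$, then $\|Y\|\le\|SY-YT\|/g$.

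The upper bounds have two ingredients. Proposition~\ref{prop:lin} linearizes $\varphi(A)$ row by row and involves no gap. Proposition~\ref{prop:sub} controls the leading eigenspace in spectral norm at each distance from the cut.

\subsection{Row-wise linearization}
Put $\varphi_k(x)=\varphi(x)/x^k$. These functions vanish for $x\le\lambda/5$, and $\sup|\varphi_k|\le(5/\lambda)^{k-1/2}$ for $k\ge1$.

\begin{proposition}\label{prop:lin}
On the event \eqref{eq:event}, every matrix $\tilde U$ with $\|\tilde U\|\le1$ and $\|\Pi_0\tilde U\|\lesssim\sqrt d/\lambda$ satisfies
\[
\ti{(\varphi(A)-A\varphi_1(P))\tilde U}\lesssim\sigma\tau\lambda^{-3/2}.
\]
\end{proposition}

\begin{proof}
Let $\Delta_k=\varphi_k(A)-\varphi_k(P)$ for $k=0,1,2$. With $s_j=2^j\hat\lambda_r$, we have $\varphi_k(x)=\sum_{j\ge0}s_j^{1/2-k}g_k(x/s_j)$, where $g_k(x)=|x|^{1/2-k}(\chi(x)-\chi(x/2))$ is smooth and compactly supported. Write $g_k$ as a Fourier integral. Duhamel's formula gives
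\[
\|e^{\mathrm itA}-e^{\mathrm itP}\|\le|t|\|E\|,\qquad \Bigl\|e^{\mathrm itA}-e^{\mathrm itP}-\mathrm i\int_0^te^{\mathrm i(t-s)P}Ee^{\mathrm isP}\,\mathrm ds\Bigr\|\le t^2\|E\|^2.
\]
Since $\Pi_1$ commutes with $P$, summing over $j$ yields
\begin{equation}\label{eq:lip}
\|\Delta_k\|\lesssim\sqrt d\,\lambda^{-k-1/2},\qquad \|\Pi_1\Delta_0\Pi_1\|\lesssim\frac{\|\Pi_1E\Pi_1\|+d/\lambda}{\sqrt\lambda}\lesssim\frac\eta{\sqrt\lambda}.
\end{equation}
We also have the identity
\begin{equation}\label{eq:rec}
\varphi_k(A)=P\varphi_{k+1}(A)+E\varphi_{k+1}(A).
\end{equation}
It shows that $\|M\varphi_{k+1}(A)\|\lesssim(5/\lambda)^{k-1/2}$ for $k\ge1$. It also gives $P\Delta_k=\Delta_{k-1}-E\varphi_k(A)$, and hence $\|M\Delta_k\|\lesssim\sqrt d\,\lambda^{1/2-k}$ for $k=1,2$. Iterating \eqref{eq:rec} in its second term,
\[
\varphi(A)-A\varphi_1(P)=P\Delta_1+EP\Delta_2+\sum_{k\ge2}E^kP\varphi_{k+1}(A).
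\]
By $P=BM$ and \eqref{eq:event}, the last two terms have two-to-infinity norm $O(\sigma\tau\lambda^{-3/2})$. We split $P\Delta_1\tilde U$ into three parts.

First, $\ti{P\Delta_1\Pi_0\tilde U}\le\ell\|M\Delta_1\|\|\Pi_0\tilde U\|\lesssim\ell d\lambda^{-3/2}\le\ell\eta/\sqrt\lambda$.

Second, $\Pi_1P\Delta_1\Pi_1=\Pi_1\Delta_0\Pi_1-\Pi_1E\varphi_1(A)\Pi_1$. By \eqref{eq:rec},
\[
\|BE\varphi_1(A)\|\le\|BEB\|\|M\varphi_2(A)\|+\|E\|^2\|\varphi_2(A)\|\lesssim\eta/\sqrt\lambda.
\]
With \eqref{eq:lip} and $\ti{\Pi_1}\le8\ell$, this gives $\ti{\Pi_1P\Delta_1\Pi_1}\lesssim\ell\eta/\sqrt\lambda$.

Third, $\Pi_0\varphi_1(P)=0$. Iterating \eqref{eq:rec} in its first term gives
\[
\Pi_0P\Delta_1=\sum_{k\ge1}\Pi_0P^kE\varphi_{k+1}(A)=\sum_{k\ge1}\Pi_0P^k\bigl(EBM+E^2\bigr)\varphi_{k+2}(A).
\]
Here $\ti{\Pi_0P^k}\lesssim\ell(\lambda/8)^k$ and $\ti{\Pi_0P^kEB}\lesssim\ell\eta(\lambda/8)^k$. The latter uses the third bound of \eqref{eq:event} for $k=1$ and the second for $k\ge2$. Thus the $k$-th term has two-to-infinity norm $O((5/8)^k\ell\eta/\sqrt\lambda)$. We conclude using $\ell\eta\le\sigma\tau/\lambda$.
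\end{proof}

\subsection{Deterministic perturbation bound}
Given $\eps>0$, put $t_j=2^j(\eps+\delta)$, $I_0=I(t_0)$ and $I_j=I(t_j)\setminus I(t_{j-1})$ for $j\ge1$. For an index set $J$, let $U_J,\Lambda_J$ hold the corresponding eigenpairs of $P$. For symmetric $H$ define
\[
K(H)=H(I-H/\lambda)^{-1}=\lambda\bigl[(I-H/\lambda)^{-1}-I\bigr].
\]

\begin{proposition}\label{prop:sub}
Let $H$ be symmetric with $\|H\|\lesssim\sqrt d$, let $K=K(H)$, and let $\tilde\lambda_k$ be the eigenvalues of $P+H$. Then $|\tilde\lambda_r-\lambda|\lesssim\|BKB\|$. Let $\tilde U$ be the matrix of $r$ leading eigenvectors of $P+H$, rotated on the right so that $U^\top\tilde U\succeq0$. If $\|BKB\|\lesssim\eps$, then
\[
\|\Pi_0\tilde U\|\lesssim\frac{\sqrt d}\lambda,\qquad \|U_{I_j}^\top(\tilde U-U)\|\lesssim a_j:=\frac\eps{t_j}+\frac d{\lambda(\lambda+t_j)}\quad(j\ge0).
\]
\end{proposition}

\begin{proof}
The bound on $\Pi_0\tilde U$ follows from Weyl's inequality and the Sylvester bound.

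\emph{Eigenvalues.} For $z\ge\lambda/2$, let $R(z)$ be the inverse of $\Pi_0(z-P-H)\Pi_0$ on the range of $\Pi_0$, extended by zero. It is positive definite there, with norm $O(1/\lambda)$. Put $\Sigma(z)=\Pi_1(H+HR(z)H)\Pi_1$. By the resolvent identity, $\|\Sigma(z)-\Sigma(\lambda)\|\le Cd\lambda^{-2}|z-\lambda|\le|z-\lambda|/3$.

For a unit vector $y=\Pi_1y$, let $x=y+R(\lambda)Hy$ and $x'=(I-H/\lambda)x$. Then $\Pi_0(\lambda-P-H)x=0$, so $\Pi_0x'=B\Pi_0x$. Hence $x'=Bv$ with $\|v\|\lesssim1$, and $\Sigma(\lambda)y=\Pi_1Hx=\Pi_1KBv$. This proves $\|\Sigma(\lambda)\|\lesssim\|BKB\|$.

By the inertia formula for Schur complements, any $\tilde\lambda_k\ge\lambda/2$ is the $k$-th eigenvalue of $P+\Sigma(\tilde\lambda_k)$ on the range of $\Pi_1$. Weyl's inequality then gives $|\tilde\lambda_k-\lambda_k|\le C\|BKB\|+|\tilde\lambda_k-\lambda|/3$. Taking $k=r$ and $k=r+1$, we obtain
\begin{equation}\label{eq:loc}
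|\tilde\lambda_r-\lambda|\le C\|BKB\|,\qquad \tilde\lambda_{r+1}\le\lambda-\delta/2+C\|BKB\|.
\end{equation}
(The second inequality is trivial if $\tilde\lambda_{r+1}<\lambda/2$.)

\emph{Overlaps.} Let $J\subset I_j$. Let $(V,\Theta)$ be eigenpairs of $P+H$ with eigenvalues at least $\lambda/2$, separated from those of $\Lambda_J$ by an interval of length $t_j/8$. We claim that $Y=U_J^\top V$ satisfies $\|Y\|\lesssim a_j$. Since $HV=K(V-HV/\lambda)$ and $V=(BM+H)V\Theta^{-1}$,
\[
Y\Theta-\Lambda_JY=U_J^\top HV=T_1+T_2(\Theta-\lambda),
\]
where $T_1=U_J^\top KBMV\Theta^{-1}$ and $T_2=-\lambda^{-1}U_J^\top KHV\Theta^{-1}$. As $\|MV\Theta^{-1}\|\lesssim1$, we have $\|T_1\|\lesssim\eps$. Also $\|T_2\|\lesssim d/\lambda^2$ and $\|T_2(\Theta-\lambda)\|\lesssim d/\lambda$. The Sylvester bound gives $\|Y\|\lesssim(\eps+d/\lambda)/t_j$. The same equation can be written as
\[
(Y-T_2)\Theta-\Lambda_J(Y-T_2)=T_1+(\Lambda_J-\lambda)T_2,
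\]
which gives $\|Y\|\lesssim\eps/t_j+d/\lambda^2$ because $\|\Lambda_J-\lambda\|\le t_j$. The two bounds prove the claim.

\emph{Conclusion.} We may assume that $t_j$ exceeds a large constant multiple of $\eps$, since otherwise $a_j\gtrsim1$. For $j=0$ this implies $\delta\ge t_0/2$.

Let $J=I_j\cap\{k>r\}$. For $k\in J$ we have $\lambda-\lambda_k\ge t_j/2$, so $\tilde\lambda_r-\lambda_k\ge t_j/8$ by \eqref{eq:loc}. The claim bounds $U_J^\top(\tilde U-U)=U_J^\top\tilde U$.

Now let $J=I_j\cap\{k\le r\}$. For $k\in J$, \eqref{eq:loc} gives $\lambda_k-\tilde\lambda_{r+1}\ge t_j/8$. With $S=U^\top\tilde U\succeq0$, the identity $I-S=(I-S^2)(I+S)^{-1}$ gives
\[
U_J^\top(U-\tilde U)=U_J^\top(I-\tilde U\tilde U^\top)U(I+S)^{-1}.
\]
Write $I-\tilde U\tilde U^\top=VV^\top+V'V'^\top$, where $V$ holds the remaining eigenvectors of $P+H$ with eigenvalue at least $\lambda/2$, and $V'$ holds the rest. The claim gives $\|U_J^\top V\|\lesssim a_j$. The Sylvester bound gives $\|U_J^\top V'\|\lesssim\sqrt d/(\lambda+t_j)$ and $\|V'^\top U\|\lesssim\sqrt d/\lambda$, and their product is $O(a_j)$.
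\end{proof}

\subsection{Proofs of Theorems~\ref{thm:psd} and~\ref{thm:general}}
Let $\eps\ge n^{-1/2}$ be deterministic. Let $H$ and $\tilde U$, possibly random, satisfy the hypotheses of Proposition~\ref{prop:sub}. Put $\tilde Q=\varphi(A)\tilde U-Z-EU\Lambda^{-1/2}$. Since $A\varphi_1(P)U=Z+EU\Lambda^{-1/2}$,
\[
\tilde Q=(\varphi(A)-A\varphi_1(P))\tilde U+\sum_jAU_{I_j}\varphi_1(\Lambda_{I_j})U_{I_j}^\top(\tilde U-U).
\]
There are $O(\log n)$ nonempty sets $I_j$. By \eqref{eq:row}, with high probability each has $\ti{EU_{I_j}}\lesssim\sigma\omega(t_j)+\sqrt{\rho\log n}$. The two propositions therefore give
\[
\ti{\tilde Q}\lesssim\frac{\sigma\tau}{\lambda^{3/2}}+\sum_{j:I_j\ne\emptyset}\Bigl(\sqrt{\lambda+t_j}\,\omega(t_j)+\sqrt{\frac{\rho\log n}\lambda}\Bigr)\Bigl(\frac\eps{t_j}+\frac d{\lambda(\lambda+t_j)}\Bigr).
\]
Separating $t_j\le\lambda$ from $t_j>\lambda$, the terms with $\eps/t_j$ sum to $O(\mathcal R(\eps)+\ell\eps/\sqrt\lambda)$. They dominate the other terms if $\eps\ge d/\lambda$. In any case each of the other terms is $O(\sigma\tau\lambda^{-3/2})$. Hence
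\begin{equation}\label{eq:master}
\ti{\tilde Q}\lesssim\mathcal R(\eps)+\frac{\ell\eps}{\sqrt\lambda}+\frac{\sigma\tau}{\lambda^{3/2}}\bigl(1+\mathbf 1\{\eps<d/\lambda\}\log n\bigr).
\end{equation}

Take $H=E$ and $\eps=\eta$, which is allowed because $K(E)=E+E^2(\lambda-E)^{-1}$. Then $\tilde U=\hat UW$ and $\tilde Q=Q$. Together with $\ell\eta\le\sigma\tau/\lambda$ and $\ti{EU}\le\ti{EB}$, this proves Theorem~\ref{thm:general}.

If $P\succeq0$, then \eqref{eq:basicpsd} gives
\begin{equation}\label{eq:Rpsd}
\mathcal R(\eps)\lesssim\sqrt\rho\min\Bigl\{1,\frac\eps\delta\Bigr\},\qquad \frac{\sigma\tau}{\lambda^{3/2}}\lesssim\sqrt\rho\,\Bigl(\frac d{\lambda^2}+\frac{\sigma\sqrt{\log n}}{\lambda^{3/2}}\Bigr).
\end{equation}
As $d/\lambda^2\le\min\{1,d/(\lambda\delta)\}$, we obtain \eqref{eq:psd}. The bound on the linear term is the first inequality of \eqref{eq:row} with $Y=U$. If $\log n\le d/\lambda$, then $\eta\le2d/\lambda$, $\sigma\le2\sqrt d$ and $\sigma\sqrt{\log n}\,\lambda^{-3/2}\le2d/\lambda^2$, which gives \eqref{eq:clean}. \qed

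\subsection{Proof of Theorem~\ref{thm:corr}}
Let $N$ be the Ihara--Bass matrix \eqref{eq:N} and put $H_0=\lambda(I-N)$. Then $K(H_0)=\lambda(N^{-1}-I)$, so Lemma~\ref{lem:iso} gives $\|BK(H_0)B\|\lesssim\tau\log n$ with high probability. We compare $A(\check z)-P$ with $H_0$.

\emph{The estimated variances.} We have $\hat\Pi=\sum_{k\ge0}E^kPA^{-k-1}\hat\Pi$, with inverses taken on the range of $\hat\Pi$, and $\|MA^{-k-1}\hat\Pi\|\lesssim(2/\lambda)^k$. So \eqref{eq:event} gives $\ti{E\hat\Pi}\lesssim\tau$. Next, $\|M(I-\hat\Pi)\|\lesssim\lambda$, so $\ti{P(I-\hat\Pi)}^2\lesssim\ell\lambda\ti P\le\lambda\tau$. Since $\ti P\le\lambda$ and $\tau\le\lambda$, it follows that
\[
\|e_i^\top A\hat\Pi\|^2=\|e_i^\top P\|^2+O(\lambda\tau).
\]
Moreover $E_{ij}^2=A_{ij}-2E_{ij}P_{ij}-P_{ij}^2$ and $|(EP)_{ii}|\le\ti{EB}\|Me_i\|\lesssim\lambda\tau$. As $\rho\le\tau$, we conclude that
\begin{equation}\label{eq:Dhat}
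\hat D_{ii}=\sum_{j\ne i}E_{ij}^2+O(\lambda\tau).
\end{equation}

\emph{Comparison at $z=\lambda$.} Let $\gamma=\lambda^2/(\lambda^2-1)$. Checking the cases $A_{ij}=0$ and $A_{ij}=1$ gives, for $i\ne j$,
\begin{align*}
(H_0)_{ij}&=\frac{\lambda^2E_{ij}}{\lambda^2-E_{ij}^2}=\gamma A_{ij}-P_{ij}+O\Bigl(\frac{\rho A_{ij}+\rho^2}{\lambda^2}\Bigr),\\
(H_0)_{ii}&=-\sum_{j\ne i}\frac{\lambda E_{ij}^2}{\lambda^2-E_{ij}^2}=-\frac1\lambda\sum_{j\ne i}\Bigl[\gamma E_{ij}^2+O\Bigl(\frac{\rho A_{ij}+\rho^2}{\lambda^2}\Bigr)\Bigr].
\end{align*}
The degrees satisfy $\sum_jA_{ij}=\|e_i^\top A\|^2\lesssim d$. By \eqref{eq:Dhat}, the symmetric matrix $A(\lambda)-P-H_0$ thus has absolute row sums $O(\tau)$, and hence norm $O(\tau)$.

\emph{The fixed point.} Since $\|A^\circ\|+\|\hat D\|\lesssim d$, for $z\in[\lambda/3,3\lambda]$ we have
\[
\|A(z)-P\|\lesssim\sqrt d,\qquad \|A(z)-A(\lambda)\|\lesssim d\lambda^{-2}|z-\lambda|.
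\]
The first bound, Weyl's inequality and the intermediate value theorem show that $\check z$ exists. Let $H=A(\check z)-P$. The map $K$ is $4$-Lipschitz on $\{\|H\|\le\lambda/2\}$, so
\[
\|BK(H)B\|\lesssim\tau\log n+d\lambda^{-2}|\check z-\lambda|.
\]
Since $\check z$ is the $r$-th eigenvalue of $P+H$, Proposition~\ref{prop:sub} gives $|\check z-\lambda|\lesssim\|BK(H)B\|$. As $d/\lambda^2\le C_0^{-2}$, we get $\|BK(H)B\|\lesssim\tau\log n$. Now apply \eqref{eq:master} with $\eps=\tau\log n$ and use $\ell\le\sigma/\lambda$. The bound \eqref{eq:corr} follows from \eqref{eq:basicpsd} and \eqref{eq:Rpsd}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}
Recall that $D=\E[E^2]$ is diagonal, with $D_{ii}=\sum_jf(P_{ij})$ and $f(p)=p(1-p)$.

\begin{proposition}\label{prop:low}
Let $P\succeq0$ and $C_0\sigma\le\lambda\le d/\log n$, and write $u=u_r$, $v=u_{r+1}$. Suppose that $|v^\top Du|\ge d/100$ and that $|\lambda_k-\lambda|\ge C_0d/\lambda$ for $k\notin\{r,r+1\}$. With probability $1-O(1/\log n)$, for every orthogonal $W$, both $\ti Q$ and $\ti{\hat ZW-Z}$ are at least $c\sqrt\lambda\,\|v\|_1^{-1}\min\{1,d/(\lambda\delta)\}$.
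\end{proposition}

\begin{proof}
Here $\eta\asymp d/\lambda\ge\log n$. We have $\E\|v^\top EB\|^2\le2\rho\|B\|_F^2\le2\eta$. Also
\[
v^\top(E^2-D)u=\sum_{i,j}v_iu_i(E_{ij}^2-\E E_{ij}^2)+\sum_{i\ne k}\sum_jv_iu_kE_{ij}E_{jk}.
\]
In each sum, every random variable occurs at most twice and distinct ones are uncorrelated. So the left side has mean zero and variance $O(d)$. By Chebyshev's inequality, for any fixed $c_1>0$, with probability $1-O(1/\log n)$,
\[
\|v^\top EB\|\le c_1\eta,\qquad |v^\top E^2u|\ge d/200.
\]

Write $\hat u_r=xu+yv+w$ with $w\perp u,v$. Proposition~\ref{prop:sub} gives $|\hat\lambda_r-\lambda|\lesssim\eta$. We have $\|M\hat u_r\|\lesssim\lambda$ and
\begin{equation}\label{eq:ev}
(\hat\lambda_r-P)\hat u_r=E\hat u_r=\hat\lambda_r^{-1}(EBM\hat u_r+E^2\hat u_r).
\end{equation}
Applying $\Pi_1$ shows that $\|\Pi_1(\hat\lambda_r-P)\hat u_r\|\lesssim\eta$, so $\|\Pi_1w\|\lesssim1/C_0$. Also $\|\Pi_0w\|\lesssim\sqrt d/\lambda\le1/C_0$. Applying $v^\top$ to \eqref{eq:ev} now gives
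\[
(\delta+C\eta)|y|\ge\frac d{\hat\lambda_r}\Bigl(\frac{|x|}{200}-C|y|-\frac C{C_0}\Bigr)-Cc_1\eta.
\]
If $|y|$ is below a small constant and $c_1$ is small, the right side is at least $c\eta$. Hence in all cases $|y|\ge c\min\{1,\eta/\delta\}\ge c\eta/\lambda$, with $c$ independent of $c_1$. Finally,
\[
\|v^\top(\hat ZW-Z)\|\ge\hat\lambda_r^{1/2}|y|,\qquad \|v^\top EU\Lambda^{-1/2}\|\le c_1\eta/\sqrt\lambda.
\]
For small $c_1$ the second quantity is at most half the first. The result follows from $\|v^\top Y\|\le\|v\|_1\ti Y$.
\end{proof}

Call a unit vector \emph{balanced} if its nonzero entries have equal modulus and sum to zero. Let $s$ be the least even integer with $s\ge16\lambda/\rho$. Since $rs\le n/2$, there are balanced vectors $b_1,\dots,b_r$ with disjoint supports $S_1,\dots,S_r$ of size $s$. Let $g$ equal $1/2$ on $S_1$ and $1$ elsewhere. Put $u=(b_1+b_2)/\sqrt2$, $v=(b_1-b_2)/\sqrt2$ and
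\[
P=\frac\rho2gg^\top+2\lambda\sum_{k=3}^rb_kb_k^\top+\lambda uu^\top+(\lambda-\delta)vv^\top.
\]
The first term has entries in $[\rho/8,\rho/2]$, and the rest has entries of modulus at most $2\lambda/s\le\rho/8$. The displayed vectors are orthogonal, so $\lambda_r=\lambda$ and $\lambda_{r+1}=\lambda-\delta$, and we take $u_r=u$ and $u_{r+1}=v$. All other eigenvalues are at distance at least $\lambda\ge C_0d/\lambda$ from $\lambda$.

We have $D_{ii}=nf(\rho/4)+O(\lambda)$ on $S_1$ and $D_{ii}=nf(\rho/2)+O(\lambda)$ on $S_2$. As $f(\rho/2)-f(\rho/4)\ge\rho/16$, we get $|v^\top Du|\ge d/32-O(\lambda)\ge d/100$. Proposition~\ref{prop:low} applies with $\|v\|_1=\sqrt{2s}\asymp\sqrt{\lambda/\rho}$. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}
The upper bound follows from \eqref{eq:corr} and $\tau/\sqrt\lambda\lesssim\sqrt{\rho d}/\lambda$.

For the lower bound, let $k=r-1$ and let $s$ be as above. Take $V_1\in\mathbb R^{n\times k}$ and $V_2\in\mathbb R^{n\times m}$ whose $k+m$ columns are balanced and disjointly supported, those of $V_1$ on sets of size $s$. We use two configurations:
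\begin{itemize}
\item[(a)] $m=k$, the columns of $V_2$ have supports of size $s$, and $g=\delta$;
\item[(b)] $m=\lfloor n/4\rfloor$, the columns of $V_2$ have supports of size $2$, and $g=\lambda$.
\end{itemize}
For a small absolute $c_1$, at least half of the $m\times k$ matrices $\Gamma$ with entries $\pm c_1/\sqrt m$ have $\|\Gamma\|\le1$ \cite[Theorem~4.4.5]{Ver}. A greedy choice among them gives $e^{cmk}$ matrices that differ pairwise in at least a quarter of their entries. For $t\in(0,1]$, let $\Pi_\Gamma$ project onto the range of $V_1+tV_2\Gamma$, and put
\[
P_\Gamma=\frac\rho2\mathbf 1\mathbf 1^\top+(\lambda-g)(V_1V_1^\top+V_2V_2^\top)+g\Pi_\Gamma.
\]
The entries of $\Pi_\Gamma$ have modulus at most $\ti{V_1+tV_2\Gamma}^2\le1/s$. So those of $P_\Gamma$ are within $\rho/16$ of $\rho/2$, and $P_\Gamma\in\mathcal P_r$. For $\Gamma\ne\Gamma'$,
\[
\frac{\|\Pi_\Gamma-\Pi_{\Gamma'}\|_F}{\sqrt2}=\|(I-\Pi_{\Gamma'})\Pi_\Gamma\|_F=t\bigl\|(I+t^2\Gamma'\Gamma'^\top)^{-1/2}(\Gamma-\Gamma')(I+t^2\Gamma^\top\Gamma)^{-1/2}\bigr\|_F\asymp t\sqrt k.
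\]
The Kullback--Leibler divergence between the two graphs is therefore $O(\|P_\Gamma-P_{\Gamma'}\|_F^2/\rho)=O(g^2t^2k/\rho)$. Projecting off the column space of $Z_{\Gamma'}$ shows that
\[
\min_W\ti{Z_\Gamma W-Z_{\Gamma'}}\ge\sqrt{\lambda/n}\,\|(I-\Pi_{\Gamma'})\Pi_\Gamma\|_F\asymp t\sqrt\rho.
\]
With $t=c\min\{1,\sqrt{\rho m}/g\}$, Fano's inequality shows that every estimator has error at least a constant times $t\sqrt\rho$ with probability at least $1/2$ under some $P_\Gamma$. The two configurations give the two terms of $\psi$. \qed

\subsection{Proof of Corollary~\ref{cor:cons}}
With high probability, $|\lambda/d-\mu_r|\lesssim\sqrt{\log n/n}$; see \cite[Theorem~7]{RBD} and \cite[Proposition~1]{TC}. Hence $\lambda\ge d\mu_r/2\ge\frac12\sqrt{Cd\log n}$. Since $\mu_r\le1/r$, we have $d/\log n\to\infty$. So \eqref{eq:A} holds and $\lambda/\log n\to\infty$. Theorem~\ref{thm:general} gives
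\[
\ti{\hat ZW-Z}\lesssim\sqrt\lambda\,\ell+\sqrt{\rho\log n/\lambda},
\]
and it remains to show that $\sqrt\lambda\,\ell=o(\sqrt\rho)$.

Fix $\eps>0$. Cover the support of $F$ by finitely many balls $\mathcal B$ of positive measure such that $\kappa$ varies by at most $\eps$ on each $\mathcal B\times\mathcal B$. Except with exponentially small probability, each ball contains at least $c_\eps n$ latent positions. Given $i$, let $y$ be the uniform probability vector on the vertices in a ball containing $X_i$. Using $\lambda B^2\preceq P$ and $\lambda\le d/r$,
\[
\sqrt\lambda\,\|Be_i\|\le\|P^{1/2}(e_i-y)\|+\sqrt\lambda\,\|y\|\le\sqrt{2\rho\eps}+\sqrt{\rho/(c_\eps r)}.
\]
Now let $\eps\to0$ sufficiently slowly. \qed

\subsection{Proof of Corollary~\ref{cor:poly}}
The hypotheses give $\delta\asymp\lambda/r$, $\ell^2\lesssim r/n$ and $\omega(t)^2\lesssim(1+t/\delta)/n$. Since $\log^2n\le r\le d/\lambda$, they also give $\sigma\asymp\sqrt d$, $\tau\lesssim\sqrt{\rho r}$ and $\eta\asymp d/\lambda\asymp r^\alpha$. Put $m=r^{2\alpha+1}/d$. Then $m\asymp\eta/\delta$, $b\asymp\sqrt{m\lambda/n}$, and
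\[
\frac{\mathcal R(\eps)}b\lesssim\frac\eps{\sqrt{\eta(\eps+\delta)}}+\frac\eps{\eps+\delta}\sqrt{\frac{\log n}r},\qquad \frac{\sigma\tau}{b\lambda^{3/2}}\lesssim\frac{\sqrt d}\lambda\lesssim\min\{1,\sqrt m\}.
\]
Taking $\eps=\eta$ proves part 1. For $\eps=\tau\log n\lesssim r$ we get $\mathcal R(\eps)/b\lesssim r^{(1-\alpha)/2}+\sqrt{\log n/r}\to0$, and Theorem~\ref{thm:corr} proves part 3.

For part 2, let $h_k(i)=(-1)^{\langle k,i\rangle}$, $0\le k,i<n$, be the Walsh vectors, where $\langle k,i\rangle$ is the inner product of binary expansions. Put $g=(3h_0+h_1)/4$ and
\[
P=\frac\rho2gg^\top+c_\alpha\rho\sum_{k=2}^{n-1}k^{-\alpha}h_kh_k^\top.
\]
For small $c_\alpha$ the hypotheses hold, with $u_k=h_k/\sqrt n$ for $2\le k<n$. For even $r$, the entrywise product of $h_r$ and $h_{r+1}$ is $h_1$, so
\[
u_{r+1}^\top Du_r=\frac n4\bigl(f(\rho/2)-f(\rho/8)\bigr)+O(c_\alpha d)\ge\frac d{100}.
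\]
The separation required in Proposition~\ref{prop:low} holds when $m\le c$. That proposition gives $\ti Q\gtrsim m\sqrt{\lambda/n}\asymp b\sqrt m$. \qed

\section{Technical lemmas}
We use Talagrand's inequality in the following form \cite{KR}. Let $\xi_k$ be independent centered vectors in a finite-dimensional normed space. Suppose that $\|\xi_k\|\le a$ and that $\sum_k\E\phi(\xi_k)^2\le v$ for every real linear functional $\phi$ of norm one. Then, with high probability,
\begin{equation}\label{eq:tal}
\Bigl\|\sum_k\xi_k\Bigr\|\lesssim\E\Bigl\|\sum_k\xi_k\Bigr\|+\sqrt{v\log n}+a\log n.
\end{equation}

\begin{lemma}\label{lem:conc}
The first three bounds in \eqref{eq:event} hold with high probability. For each $i$ and each deterministic real or complex matrix $Y$ with $n$ rows, with high probability,
\begin{equation}\label{eq:row}
\|e_i^\top EY\|\lesssim\sqrt\rho\|Y\|_F+\sqrt{\rho\log n}\|Y\|+\ti Y\log n\le\sigma\ti Y+\sqrt{\rho\log n}\|Y\|.
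\end{equation}
\end{lemma}

\begin{proof}
The bound $\|E\|\lesssim\sqrt d+\sqrt{\log n}$ follows from \cite{BvH}; see \cite[Appendix~B]{TC}. The bound \eqref{eq:row} is \eqref{eq:tal} for $\sum_jE_{ij}e_j^\top Y$.

For unit vectors $x,y$ we have $\mathrm{Var}(x^\top Ey)\le2\rho$. So \eqref{eq:tal} applies to both $BEB$ and $x^\top EB$ with $v=2\rho$ and $a=2\ell$. By \eqref{eq:basic}, $\ell\log n\le(d/\lambda)n^{-1/2}\log n\lesssim\eta$. It remains to bound the expectations. Let $\Gamma$ have independent standard Gaussian entries. As $|E_{ij}|\le1$, symmetrization, contraction and Chevet's inequality \cite[Chapters~6 and~8]{Ver} give
\[
\E\|BEB\|\lesssim\E\|B\Gamma B\|\lesssim\|B\|\|B\|_F\le\eta.
\]
Also $\E\|x^\top EB\|\le\sqrt{2\rho}\|B\|_F\lesssim\eta$. We apply the resulting bound $\|x^\top EB\|\lesssim\eta$ to the normalized rows of $\Pi_0B$, which have length at most $\ell$.
\end{proof}

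For a pair $e=\{i,j\}$ with $i<j$, let $J_e=[e_i\ e_j]\in\mathbb R^{n\times2}$ and $w_e=E_{ij}/\lambda$. With $S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, the Ihara--Bass matrix of the noise is
\begin{equation}\label{eq:N}
N=I+\sum_eJ_eL_eJ_e^\top,\qquad L_e=(I+w_eS)^{-1}-I=\frac{w_e^2I-w_eS}{1-w_e^2}.
\end{equation}
The matrix $N-I+E^\circ/\lambda$ has absolute row sums $O(\|E^\circ\|^2/\lambda^2)$. So $\|N-I\|\lesssim\sqrt d/\lambda$ whenever $\|E^\circ\|\lesssim\sqrt d$.

\begin{lemma}\label{lem:loo}
With high probability, $\ti{N^{-1}B-B}\lesssim\tau/\lambda$, and $\ti{E^kB}\lesssim(C_1\sigma)^{k-1}\tau$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $T$ be either $N$, in which case we set $z=\lambda$, or $I-E/z$ for a fixed complex $z$ with $|z|=C_1\sigma$. Here $C_1\le C_0$ is a large constant. Let $T^{[i]}$ be the same matrix computed with row and column $i$ of $E$ set to zero. When $\|E\|\lesssim\sqrt d$, all these matrices are within $1/2$ of $I$. Put
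\[
Y=T^{-1}B,\qquad Y^{[i]}=(T^{[i]})^{-1}B,\qquad q=\max_i\|Y-Y^{[i]}\|.
\]
Row $i$ of $Y^{[i]}$ equals row $i$ of $B$. Hence $\ti{Y-B}\le q$ and $\ti{Y^{[i]}}\le\ell+2q$.

In both cases, row $j\ne i$ of $(T-T^{[i]})Y^{[i]}$ has norm $O(|E_{ij}|/|z|)\ti{Y^{[i]}}$. Row $i$ equals $-e_i^\top EY^{[i]}/z$ up to an error of norm $O(\sqrt d/|z|)\ti{Y^{[i]}}$. The matrix $Y^{[i]}$ is independent of row $i$ of $E$, so \eqref{eq:row} applies conditionally. Since $Y-Y^{[i]}=-T^{-1}(T-T^{[i]})Y^{[i]}$, with high probability,
\[
q\le C|z|^{-1}\bigl(\sigma(\ell+2q)+\sqrt{\rho\log n}\bigr),
\]
where $C$ does not depend on $C_1$. Thus $q\lesssim\tau/|z|$, which proves the first claim.

Apply this at $n$ equally spaced points of the circle $|z|=C_1\sigma$. Between neighboring points $Y$ changes by $O(1/n)$, and $1/n\le\tau/\sigma$. So $\ti{\sum_{k\ge1}z^{-k}E^kB}\lesssim\tau/\sigma$ on the whole circle, and Cauchy's estimate gives the second claim.
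\end{proof}

The last lemma shows that $N^{-1}$ is free of the bias present in $(I-E/\lambda)^{-1}$.

\begin{lemma}\label{lem:iso}
With high probability, $\|B(N^{-1}-I)B\|\lesssim\tau\lambda^{-1}\log n$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:conc} and~\ref{lem:loo}, there is $C_2$ such that the event
\[
\mathcal G=\{\|E^\circ\|\le C_2\sqrt d,\ \ \ti{N^{-1}B}\le C_2\tau/\sqrt d\}
\]
has probability at least $1-n^{-\nu'-30}$, for any prescribed $\nu'>0$. Let $G=N^{-1}$ if $\|E^\circ\|\le C_2\sqrt d+1$, and $G=I$ otherwise. Then $\|G-I\|\lesssim\sqrt d/\lambda$ always. Let $G^e$ be the same function evaluated with $w_e=0$, and put $\Xi_e=J_e^\top G^eJ_e-I$. Both are independent of $w_e$. On $\mathcal G$, changing one pair does not trigger the truncation. In the expectations below, $\mathcal G^c$ contributes $O(n^{-20})$. This is negligible against $\rho/\lambda^2\ge n^{-3}$, and we omit it.

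\emph{Removing one pair.} On $\mathcal G$, the resolvent identity gives $J_e^\top G^e=(I+(I+\Xi_e)L_e)J_e^\top G$. Since $L_e=-w_eS(I+w_eS)^{-1}$, this yields $-L_eJ_e^\top G=T_eJ_e^\top G^e$, where
\[
T_e=w_eS(I-w_e\Xi_eS)^{-1}=w_eS+O(w_e^2\|\Xi_e\|).
\]
Thus the term quadratic in $w_e$ carries the small factor $\Xi_e$. We obtain
\begin{equation}\label{eq:cav}
G-I=\sum_eJ_eT_eJ_e^\top G^e,\qquad G-G^e=G^eJ_eT_eJ_e^\top G^e.
\end{equation}

\emph{The mean.} Put $\xi_e^2=\E\|\Xi_e\|^2$ and $\xi^2=n^{-2}\sum_e\xi_e^2$. For $\|y\|\le1$, on $\mathcal G$ we have $\sum_e\|J_e^\top G^ey\|^2\lesssim\sum_e\|J_e^\top Gy\|^2\lesssim n$. The terms $w_eS$ in the first identity of \eqref{eq:cav} contribute mean zero, and $\E w_e^2\le\rho/\lambda^2$. By Cauchy--Schwarz, for $\|x\|,\|y\|\le1$,
\begin{equation}\label{eq:mean}
|x^\top(\E G-I)y|\lesssim\frac{\rho\sqrt n}{\lambda^2}\Bigl(\sum_e\|J_e^\top x\|^2\xi_e^2\Bigr)^{1/2}.
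\end{equation}
Taking $x=y=e_a$ and averaging gives $n^{-1}\sum_a(\E G_{aa}-1)^2\lesssim d^2\lambda^{-4}\xi^2$.

For $e=\{i,j\}$, the second identity of \eqref{eq:cav} gives
\[
\sum_a(G_{aa}-G^e_{aa})^2\lesssim w_e^2\sum_a(G^e_{ia}G^e_{ja})^2+w_e^4\|\Xi_e\|^2.
\]
It also gives $\|G-G^e\|\lesssim|w_e|$, so that
\[
\E\sum_e\sum_a(G^e_{ia}G^e_{ja})^2\lesssim\E\sum_a\|Ge_a\|^4+\E\sum_ew_e^2\lesssim n.
\]
The Efron--Stein inequality $\mathrm{Var}\,G_{aa}\le\sum_e\E(G_{aa}-G_{aa}^e)^2$ and independence now yield
\[
n^{-1}\sum_a\mathrm{Var}\,G_{aa}\lesssim\rho\lambda^{-2}+d\lambda^{-4}\xi^2.
\]
Finally, $\|\Xi_e\|\lesssim|G_{ii}-1|+|G_{jj}-1|+|G_{ij}|+|w_e|$ and $n^{-2}\|G-I\|_F^2\lesssim\rho/\lambda^2$. Combining these estimates,
\[
\xi^2\lesssim\rho\lambda^{-2}+d^2\lambda^{-4}\xi^2.
\]
Since $d/\lambda^2\le C_0^{-2}$, we get $\xi\lesssim\sqrt\rho/\lambda$. If $x=Bx'$ with $\|x'\|\le1$, then $\|J_e^\top x\|^2\le2\ell^2$. So \eqref{eq:mean} gives
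\[
\|B(\E G-I)B\|\lesssim d\lambda^{-2}\sqrt n\,\ell\xi\lesssim\tau/\lambda.
\]

\emph{The fluctuation.} Let $\Phi=BGB$, and let $\partial_e\Phi$ be its change when $A_{ij}$ goes from $0$ to $1$. On $\mathcal G$, the Woodbury identity gives $\partial_e\Phi=Y^\top J_eR_eJ_e^\top Y$, where $Y=GB$ and $R_e$ is symmetric with $\|R_e\|\lesssim1/\lambda$. Since $\|J_e^\top Y\|\lesssim\tau/\sqrt d$, we have $(\partial_e\Phi)^2\preceq C\tau^2d^{-1}\lambda^{-2}Y^\top J_eJ_e^\top Y$. Using $\sum_eJ_eJ_e^\top\preceq nI$, on $\mathcal G$ we get
\begin{equation}\label{eq:grad}
\max_e\|\partial_e\Phi\|\lesssim\frac\tau\lambda,\qquad \Bigl\|\rho\sum_e(\partial_e\Phi)^2\Bigr\|\lesssim\frac{\tau^2}{\lambda^2}.
\end{equation}
Off $\mathcal G$, both quantities are $O(n^2)$.

Reveal the $m=\binom n2$ pairs in an independent uniformly random order, generating a filtration $(\mathcal F_k)$. Let $\Phi_k=\E[\Phi\mid\mathcal F_k]$. If the next pair is $e=\{i,j\}$, then $\Phi_{k+1}-\Phi_k=E_{ij}\,\E[\partial_e\Phi\mid\mathcal F_k]$. By operator convexity of the square,
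\[
\E[(\Phi_{k+1}-\Phi_k)^2\mid\mathcal F_k]\preceq\frac1{m-k}\,\E\Bigl[\rho\sum_e(\partial_e\Phi)^2\Bigm|\mathcal F_k\Bigr].
\]
Stop the martingale as soon as $\pr(\mathcal G^c\mid\mathcal F_k)>n^{-10}$. By Doob's inequality, this happens with probability at most $n^{-\nu'-20}$. By \eqref{eq:grad}, the stopped martingale has increments of norm at most $a\lesssim\tau/\lambda$, and predictable quadratic variation of norm at most $v\lesssim\tau^2\lambda^{-2}\log n$. The matrix Freedman inequality \cite{Tropp} bounds the probability of a deviation of norm at least $t$ by $2n\exp(-t^2/(2v+2at/3))$. Hence $\|\Phi-\E\Phi\|\lesssim\tau\lambda^{-1}\log n$ with high probability, which together with the bound on the mean proves the lemma.
\end{proof}

\end{document}
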